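\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\thelemma}{A\arabic{lemma}}
\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\I{\mathbf{1}}
\def\uth{\underline{\theta}}
\def\davg{d_{\mathrm{avg}}}

\title{\bf Sharp Design-based Inference for Quantiles of Individual Treatment Effects under Arbitrary Network Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomization yields finite-sample confidence bands for the quantiles of individual treatment effects (ITEs), and recent work shows that such bands can be asymptotically sharp. That theory assumes that units do not interfere with one another. We determine how much interference it can tolerate. Each outcome may be an arbitrary function of the treatments in a neighborhood of any size, and the ITE is the effect of a unit's own treatment with the other treatments held at their realized values. We prove that sharp inference is possible if and only if $\omega=o(n)$, where $n$ is the number of units and $\omega$ is the size of the largest group of units that can all affect one another. Under Bernoulli randomization, a Kolmogorov--Smirnov band computed from outcomes rounded to $M$ values is valid in finite samples and lies within $O(\sqrt{\omega/n}\log M)$ of the sharp bound. The rate is therefore root-$n$, up to logarithms, even on a random network in which half of all pairs interfere in an unrestricted way. A lower bound over all designs and procedures identifies the minimax rate for every network, up to the factor $\log M$, as the value of a concave program over its cliques. For the average effect, the two bounds agree up to a constant. We also show that rounding cannot be avoided in general.
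\end{abstract}

\section{Introduction}

A treatment that helps on average may harm many of those who receive it. This has motivated the study of the whole distribution of individual treatment effects (ITEs), going back at least to Heckman et al.\ (1997). An experiment reveals the marginal distributions of the two potential outcomes but not how they are paired. The natural benchmark for inference is thus the sharp bound given those marginals (Makarov, 1982; Fan and Park, 2010).

Design-based inference treats the potential outcomes as fixed and draws all of its randomness from the assignment. In this framework, Caughey et al.\ (2023), Su and Li (2024) and Chen and Li (2024) obtained finite-sample bands for ITE quantiles. Du and Li (2026) then proved that, in a completely randomized experiment, the band based on the Kolmogorov--Smirnov (KS) statistic approaches the sharp bound.

Apart from randomization, the validity of these bands rests on one substantive assumption: no unit's outcome depends on another unit's treatment. It fails for vaccines, marketplaces, social networks and experiments run over time. General results that allow interference concern mainly average effects. They typically require the network to be sparse (Aronow and Samii, 2017; S\"avje et al., 2021), or restrict the way in which neighbors' treatments act (Li and Wager, 2022). This leaves a basic question open. If nothing is assumed about the form of the interference, on which networks is sharp inference still possible?

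We answer this question for every network. The only obstruction is a \emph{clique}, a group of units each of which can be affected by the treatment of every other member. With $\omega$ the size of the largest clique, sharp inference is possible if and only if $\omega=o(n)$. More precisely, we define an index $\Lambda$ of the network, with $\max(\sqrt n,\omega)\le\Lambda\le\sqrt{n\omega}$. For outcomes with $M$ values, we construct a valid band within $O(n^{-1}\Lambda\log M)$ of the sharp bound, and we prove that no design and no procedure can improve on the order $\Lambda/n$. The analyst needs only an upper bound on $\omega$, not the network itself. Time series with unrestricted carryover have $\omega=1$, two-sided markets with interference across sides have $\omega=2$, and dense random graphs have $\omega=O(\log n)$. None of them is sparse. To our knowledge, the characterization is new even for the average effect.

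The upper bound rests on a variance inequality, which we prove by reading a random clique off the Fourier spectrum of the estimation error. Sampling from the spectrum is a standard device in the analysis of Boolean functions (O'Donnell, 2014), and cliques play a related role in hat-guessing games on graphs (Feige, 2010). We combine the inequality with the classical dyadic argument of Rademacher and Menshov. The lower bound runs the construction backward: it turns a random clique into spillovers that imitate a real effect.

Section \ref{sec:frame} sets up the problem, and Section \ref{sec:review} recalls earlier approaches. Section \ref{sec:band} constructs the band, and Section \ref{sec:opt} proves its optimality. Section \ref{sec:needed} explains why it uses rounding and a non-Gaussian critical value. Section \ref{sec:ext} treats covariate adjustment and other extensions, Section \ref{sec:ill} gives examples, and Section \ref{sec:con} lists what remains open. All proofs of numbered results are in the supplementary material.

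\section{Framework and notation}\label{sec:frame}

There are $n$ units and $m$ binary treatments, with random assignment vector $Z\in\{0,1\}^m$. Unit $i$ has a fixed outcome function $y_i:\{0,1\}^m\to\mathbb R$. It also has a \emph{focal treatment} $s(i)$, whose effect is of interest, and a \emph{neighborhood} $N_i\subseteq\{1,\ldots,m\}$ containing $s(i)$. We call $G=(s,N_1,\ldots,N_n)$ the network. The leading case is that of direct effects, where $m=n$ and $s(i)=i$. Other choices of $s$ give the effect of a designated peer, of a cluster-level treatment, or of a lagged treatment.

\begin{assumption}\label{as:net}
For every $i$, $y_i(z)=y_i(z')$ whenever $z$ and $z'$ agree on $N_i$.
\end{assumption}

A \emph{population} on $G$ is any collection $y_1,\ldots,y_n$ satisfying Assumption \ref{as:net}. We impose no additivity, anonymity, monotonicity or smoothness. A \emph{design} is a distribution for $Z$. The Bernoulli design makes the $Z_j$ independent with $\Pr(Z_j=1)=p\in(0,1)$.

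Let $W_i=Z_{s(i)}$. For $w\in\{0,1\}$, let $Y_i(w)$ be the value of $y_i$ at $Z$ after coordinate $s(i)$ is reset to $w$. We observe $Z$ and $Y_i=Y_i(W_i)$ for all $i$. The ITE and its average are
\[
\tau_i=Y_i(1)-Y_i(0),\qquad \bar\tau=\frac1n\sum_{i=1}^n\tau_i .
\]
Without interference these are the usual quantities. With interference they depend on the realized treatments of the other units, and $\bar\tau$ is the assignment-conditional average effect of S\"avje et al.\ (2021). Like effects on the treated, they are random targets.

Let $F_w(b)=n^{-1}\sum_i\I\{Y_i(w)\le b\}$, and define
\[
\theta(c)=\frac1n\sum_{i=1}^n\I\{\tau_i>c\},\qquad
\uth(c)=\sup_{b\in\mathbb R}\{F_0(b)-F_1(b+c)\}.
\]
If $Y_i(0)\le b$ and $Y_i(1)>b+c$, then $\tau_i>c$. Hence $\theta(c)\ge\uth(c)$, and $\uth(c)$ is the sharp lower bound given the marginals (Du and Li, 2026, Theorem 2). The $\beta$ quantile of the ITEs exceeds $c$ exactly when $\theta(c)>1-\beta$, so its sharp lower bound is $\underline\tau_\beta=\sup\{c:\uth(c)>1-\beta\}$, with $\sup\emptyset=-\infty$.

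Fix $\alpha\in(0,1)$. A data-dependent function $L(\cdot)$ is a \emph{valid band} if, for every population on $G$,
\[
\Pr\{L(c)\le\theta(c)\text{ for all }c\in\mathbb R\}\ge1-\alpha .
\]
Upper bands follow by changing the sign of the outcome. Throughout, $c_\alpha$, $C_\alpha$ and $n_\alpha$ denote positive constants that depend only on $\alpha$ and may differ between statements.

\section{Review of existing approaches}\label{sec:review}

Under complete randomization without interference, the band of Du and Li (2026) amounts to estimating $\uth(c)$ from the two empirical distribution functions and subtracting a KS critical value of order $n^{-1/2}$. Interference can make this band arbitrarily misleading. Let $y_i(z)=1$ if an odd number of the \emph{other} units are treated, and $y_i(z)=0$ otherwise. Every direct effect is zero. Yet $Y_i=Z_i$ for all $i$ whenever the total number treated is even, and the band then reports that almost everyone benefits.

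For average direct effects under unknown interference, S\"avje et al.\ (2021) obtained the rate $\sqrt{\davg/n}$ in Bernoulli experiments, where
\[
\davg=n^{-1}\#\{(i,j):N_i\cap N_j\ne\emptyset\}.
\]
This bound is uninformative when a typical pair of units has a common neighbor. Li and Wager (2022) reached root-$n$ rates on dense random graphs by assuming that each outcome depends smoothly on the fraction of treated neighbors. Bojinov and Shephard (2019) handled unrestricted carryover in time series by a martingale argument. Rosenbaum (2007) allowed arbitrary interference, but for a different target, a comparison with a trial in which nobody is treated. None of these works gives sharp bands for ITE quantiles or a necessary and sufficient condition on the network.

\section{A Kolmogorov--Smirnov band under network interference}\label{sec:band}

\subsection{Cliques and a variance inequality}

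A set $C$ of units is a \emph{clique} if $s(j)\in N_i$ for all $i,j\in C$. Singletons and the empty set are cliques. Influence in one direction only does not create a clique. Let $\omega$ be the size of the largest clique, and $\omega_i$ the size of the largest clique containing $i$. Define
\begin{equation}\label{eq:Lambda}
\Lambda=\max_{\mu}\sum_{i=1}^n\Big(\sum_{C\ni i}\mu_C\Big)^{1/2},
\end{equation}
where $\mu=(\mu_C)$ ranges over the probability distributions on cliques.

\begin{proposition}\label{prop:Lambda}
For every network,
\[
\max(\sqrt n,\omega)\le\Lambda\le\Big(\sum_{i=1}^n\omega_i\Big)^{1/2}\le\sqrt{n\omega}.
\]
Moreover, $\Lambda^2\ge\sum_k|C_k|^2$ for every partition of the units into cliques $C_k$, and $\Lambda^2\le n\davg$.
\end{proposition}

In particular, $\Lambda=o(n)$ if and only if $\omega=o(n)$. The next theorem is the main tool. Let $\xi_j=(Z_j-p)/\sqrt{p(1-p)}$, and let $|\cdot|$ denote the Euclidean norm of a vector.

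\begin{theorem}\label{thm:clique}
Under the Bernoulli design, let $f_1,\ldots,f_n$ be random vectors of a common dimension, with $f_i$ a function of $(Z_j:j\in N_i\setminus\{s(i)\})$. Then
\[
\E\Big|\sum_{i=1}^n\xi_{s(i)}f_i\Big|^2\le\min\Big\{\Lambda^2\max_i\E|f_i|^2,\ \ \omega\sum_{i=1}^n\E|f_i|^2\Big\}.
\]
\end{theorem}

On a dense network, any two summands in Theorem \ref{thm:clique} may be dependent, and many pairs may be strongly correlated. The theorem says that these correlations cannot reinforce one another except through cliques. The reason is that a given Fourier coefficient can receive contributions only from units that form a clique.

\subsection{Confidence bands for ITE quantiles}

Fix a grid $\mathcal T$ of $M$ real numbers before seeing the data. Let $\lfloor y\rfloor_{\mathcal T}$ be the largest grid point not exceeding $y$, or $-\infty$ if there is none. Define $\lceil y\rceil_{\mathcal T}$ symmetrically. We round treated outcomes down and control outcomes up:
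\[
\hat F_1(b)=\frac1{np}\sum_{i=1}^nW_i\,\I\{\lfloor Y_i\rfloor_{\mathcal T}\le b\},\qquad
\hat F_0(b)=\frac1{n(1-p)}\sum_{i=1}^n(1-W_i)\,\I\{\lceil Y_i\rceil_{\mathcal T}\le b\}.
\]
Let $\bar\Lambda$ be any known upper bound on $\Lambda$, such as $\sqrt{n\omega}$, and let $\ell=\lceil\log_2(M+2)\rceil$. The proposed band is
\begin{equation}\label{eq:band}
L(c)=\sup_{b\in\mathbb R}\{\hat F_0(b)-\hat F_1(b+c)\}-g,\qquad
g=\frac{\ell\,\bar\Lambda}{n\sqrt{\alpha p(1-p)}} .
\end{equation}
For $\delta\ge0$, let $n\varepsilon_\delta$ be the number of values among $\lfloor Y_i(1)\rfloor_{\mathcal T}$ and $\lceil Y_i(0)\rceil_{\mathcal T}$, $1\le i\le n$, that differ from the unrounded values by more than $\delta$. Thus $\varepsilon_0=0$ if the outcomes lie on the grid, and $\varepsilon_\delta=0$ if a grid of mesh $\delta$ spans their range.

\begin{theorem}\label{thm:band}
Consider the Bernoulli design, any network and any population on it.
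\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-\alpha$, simultaneously for all $c\in\mathbb R$ and $\delta\ge0$,
\[
\uth(c+2\delta)-\varepsilon_\delta-2g\ \le\ L(c)\ \le\ \uth(c)\ \le\ \theta(c).
\]
In particular, $L$ is a valid band.
\item For every $\delta\ge0$, we have $\E\sup_c\{\uth(c+2\delta)-\varepsilon_\delta-L(c)\}_+\le2g$.
\end{enumerate}
\end{theorem}

To express the result on the quantile scale, let $\hat q_\beta=\sup\{c:L(c)>1-\beta\}$. On the event in (i), for all $\beta\in(0,1)$,
\[
\underline\tau_{\beta-2g-\varepsilon_\delta}-2\delta\ \le\ \hat q_\beta\ \le\ \underline\tau_\beta .
\]
The band therefore recovers the sharp bound at a slightly smaller quantile level, as it does without interference. Validity requires no condition on the outcomes. For continuous outcomes in $[0,1]$, a grid of mesh $1/n$ gives $g=O(\sqrt{\omega/n}\log n)$.

The average effect needs no grid. Let $\hat\tau=n^{-1}\sum_i\{W_i/p-(1-W_i)/(1-p)\}Y_i$ be the Horvitz--Thompson estimator.

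\begin{corollary}\label{cor:avg}
Under the Bernoulli design, if all outcomes lie in $[-1,1]$, then
\[
\E(\hat\tau-\bar\tau)^2\le\frac{\Lambda^2}{n^2p(1-p)}\le\frac{\omega}{np(1-p)} .
\]
\end{corollary}

\begin{remark}
With $\bar\Lambda=\sqrt{n\omega}$, the band depends on the network only through $\omega$. If $\omega$ is unknown, it can serve as a sensitivity parameter. One reports the largest $\omega$ at which a conclusion survives.
\end{remark}

\section{Optimality of the band for every network}\label{sec:opt}

We next show that the index $\Lambda$ is not an artifact of our method. The following bound applies to every design, including complete, stratified and cluster randomization, and to procedures that know the network.

\begin{theorem}\label{thm:lower}
Consider any network with $n\ge n_\alpha$ and any design. Let $L$ be a real-valued statistic, possibly randomized. Suppose that $\Pr(L>0)\le\alpha$ for every population with outcomes in $\{0,1\}$ in which no outcome depends on its focal treatment. Then there is a population with outcomes in $\{0,1\}$ such that all $\tau_i\in\{0,1\}$ under every assignment, and
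\[
\E(\bar\tau-L)_+\ge c_\alpha\Lambda/n .
\]
\end{theorem}

In this population $\uth(c)=\theta(c)=\bar\tau$ for $0\le c<1$. The loss is thus due to interference and sampling, not to partial identification.

For a set $\mathcal Y\subseteq\mathbb R$ of possible outcome values, define the minimax shortfall
\[
\mathcal R(G,\mathcal Y)=\inf\ \sup\ \E\sup_c\{\uth(c)-L(c)\}_+ .
\]
The outer supremum is over populations on $G$ with values in $\mathcal Y$. The infimum is over all designs and all bands that are valid for these populations. Theorems \ref{thm:band} and \ref{thm:lower} combine into our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item For every network with $n\ge n_\alpha$ and every set $\mathcal Y$ of $M\ge2$ values,
\[
c_\alpha\frac{\Lambda}{n}\ \le\ \mathcal R(G,\mathcal Y)\ \le\ C_\alpha\frac{\Lambda\log M}{n}.
\]
\item For every network with $n$ larger than an absolute constant and outcomes in $[0,1]$, the minimax root mean squared error for $\bar\tau$, over all designs and estimators, lies between two absolute multiples of $\Lambda/n$.
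\item Consider any sequence of networks $G_n$ with $n\to\infty$ and outcomes in $[0,1]$. There exist designs and valid bands $L_n$ with
\[
\sup_{\text{populations}}\E\sup_c\{\uth(c+\delta)-L_n(c)\}_+\to0\quad\text{for every }\delta>0
\]
if and only if $\omega(G_n)/n\to0$.
\end{enumerate}
In each part, the positive result is attained by the Bernoulli design with $p=1/2$.
\end{theorem}

Part (iii) uses an arbitrarily small tolerance $\delta$ on the effect scale, as does Theorem 4 of Du and Li (2026). Parts (i) and (ii) also have a consequence for design. However well the network is known, no design improves the worst-case error for $\bar\tau$ over independent fair coins by more than a constant factor, or that of the band by more than order $\log M$.

\section{Necessity of rounding and of a non-Gaussian critical value}\label{sec:needed}

The band \eqref{eq:band} differs from the usual KS band in two ways. It rounds the outcomes, and its critical value grows as $\alpha^{-1/2}$ rather than as $\sqrt{\log(1/\alpha)}$. Both features reflect real phenomena.

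Let $G_{\mathrm{ts}}$ be the time-series network, with $m=n$, $s(i)=i$ and $N_i=\{1,\ldots,i\}$. It has $\omega=1$ and $\Lambda=\sqrt n$.

\begin{theorem}\label{thm:ts}
For $n\ge n_\alpha$ and every set $\mathcal Y$ of $M\ge2$ values,
\[
c_\alpha\min\Big\{1,\sqrt{\frac{\log M}{n}}\Big\}\le\mathcal R(G_{\mathrm{ts}},\mathcal Y)\le C_\alpha\min\Big\{1,\sqrt{\frac{\log M}{n}}\Big\}.
\]
In particular, $\mathcal R(G_{\mathrm{ts}},[0,1])\ge c_\alpha$.
\end{theorem}

Hence the tolerance in Theorem \ref{thm:main}(iii) cannot be set to zero, even on a network where the average effect is estimable at the root-$n$ rate. Each outcome can encode earlier treatments in its trailing digits, so that treated outcomes end up above control outcomes although no current treatment has any effect. The proof adapts the binary-search attack on sampling of Ben-Eliezer and Yogev (2020), in the block form used for online learning by Ben-David et al.\ (2009).

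The second result uses the Hamming-code strategy from hat-guessing games (Lenstra and Seroussi, 2002), modified so that the network has no large clique.

\begin{proposition}\label{prop:tail}
Let $r\ge3$ and $n=m=2^r-1$. There are a network with $s(i)=i$ and $\omega<r^2$, and a population with binary outcomes and no direct effects, such that under the Bernoulli design with $p=1/2$,
\[
\Pr(Y_i=Z_i\text{ for all }i)\ge1/(n+1).
\]
\end{proposition}

Theorem \ref{thm:clique} with $f_i=2Y_i-1$ and Chebyshev's inequality bound the same probability above by $\omega/n$. Chebyshev's inequality is therefore tight here up to a factor of order $\log^2n$, and no sub-Gaussian inequality holds at the scale $\sqrt{\omega/n}$.

\section{Covariate adjustment and other extensions}\label{sec:ext}

\paragraph{Covariates.} Let $a_i(z)$ be a prespecified function of pretreatment covariates and of the treatments in $N_i\setminus\{s(i)\}$. Replacing $y_i$ by $y_i-a_i$ changes neither $\tau_i$ nor Assumption \ref{as:net}. Theorem \ref{thm:band} then holds with $\uth$ computed from the adjusted potential outcomes. The adjustments of Du and Li (2026) can thus be used, and a working model for the spillovers can be subtracted as well. The band remains valid if that model is wrong.

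\paragraph{Weak global interference.} Suppose only that $|y_i(z)-y_i^*(z)|\le\eta$ for all $i$ and $z$, where $y^*$ is a population on $G$. The functions $y_i^*(z)+\eta(2z_{s(i)}-1)$ form a population on $G$. Their treated outcomes are no smaller than those of $y$, and their control outcomes are no larger, so their band is at least $L$. Their effects are at most $\tau_i+4\eta$. Hence $c\mapsto L(c+4\eta)$ is a valid band for the true effects. Small influences between all pairs of units need not be counted in $\omega$.

\paragraph{Spillover effects.} Theorem \ref{thm:band} allows several units to share an outcome function. List each pair $(i,j)$ with $j\in N_i\setminus\{s(i)\}$ as a unit with outcome $y_i$, neighborhood $N_i$ and focal treatment $j$. The theorem, with $n$ and $\Lambda$ computed for this list, gives a band for the distribution of pairwise spillover effects. We do not claim optimality in this case.

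\paragraph{Other designs.} If a design gives each assignment at most $B$ times its Bernoulli probability, Theorem \ref{thm:band}(i) holds after $\alpha$ is replaced by $\alpha/B$ in $g$. For balanced complete randomization of $n$ units, $B\le\sqrt{2n}$, which gives $g=O(\sqrt\omega\,n^{-1/4}\log M)$.

\section{Illustration}\label{sec:ill}

Table \ref{tab:ex} compares $\Lambda/n$ with the earlier rate $\sqrt{\davg/n}$ for direct effects. For the random graphs, suppose that edges are independent with probabilities at most $\rho<1$. The expected number of cliques of size $k$ is at most $(n\rho^{(k-1)/2})^k$. Hence $\omega\le1+3\log n/\log(1/\rho)$ with probability tending to one.

\begin{table}[h]
\centering
\caption{Rates for direct effects when the form of the interference is unrestricted.}\label{tab:ex}
\begin{tabular}{lccc}
\toprule
Network & $\omega$ & $\sqrt{\davg/n}$ & $\Lambda/n$\\
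\midrule
No interference & $1$ & $n^{-1/2}$ & $n^{-1/2}$\\
Disjoint groups of size $k$ & $k$ & $\sqrt{k/n}$ & $\sqrt{k/n}$\\
Time series with unrestricted carryover & $1$ & $1$ & $n^{-1/2}$\\
Complete bipartite graph & $2$ & $1$ & $\le\sqrt{2/n}$\\
Random graph, edge probability $n^{-1/3}$ & $O(1)$ & $\approx1$ & $O(n^{-1/2})$\\
Random graph, edge probability $1/2$ & $O(\log n)$ & $\approx1$ & $O(\sqrt{\log n/n})$\\
Complete graph & $n$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

As a numerical example, take an online experiment with $n=10^8$, $p=1/2$ and an outcome with $M=30$ values. If no more than $100$ users can all affect one another, a $95\%$ band has $g\le0.045$, however many neighbors each user has. With only a few thousand units the same formula gives an essentially uninformative band, so the method is meant for large experiments.

\section{Conclusion}\label{sec:con}

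Sharp design-based inference for ITE quantiles does not require the absence of interference, or even a sparse network. It requires exactly that no positive fraction of the units can all affect one another. The index $\Lambda$ gives the minimax rate on every network, exactly for the average effect and up to $\log M$ for the quantile band.

Three questions remain open. We do not know the exact dependence on $M$ for a general network. We have not characterized the networks on which rounding is unnecessary. Finally, our lower bound covers complete randomization, but we do not know whether that design attains the rate $\Lambda/n$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Annals of Applied Statistics}, 11, 1912--1947.
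\item Ben-David, S., P\'al, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. \emph{Conference on Learning Theory}.
\item Ben-Eliezer, O. and Yogev, E. (2020). The adversarial robustness of sampling. \emph{ACM Symposium on Principles of Database Systems}.
\item Bojinov, I. and Shephard, N. (2019). Time series experiments and causal estimands: exact randomization tests and trading. \emph{Journal of the American Statistical Association}, 114, 1665--1682.
\item Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{Journal of the Royal Statistical Society, Series B}, 85, 1471--1491.
\item Chen, Z. and Li, X. (2024). Enhanced inference for distributions and quantiles of individual treatment effects in various experiments. arXiv preprint.
\item Du, J. and Li, X. (2026). Sharp design-based inference for quantiles of individual treatment effects. arXiv:2611.00607.
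\item Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. \emph{Econometric Theory}, 26, 931--951.
\item Feige, U. (2010). On optimal strategies for a hat game on graphs. \emph{SIAM Journal on Discrete Mathematics}, 24, 782--791.
\item Heckman, J. J., Smith, J. and Clements, N. (1997). Making the most out of programme evaluations and social experiments: accounting for heterogeneity in programme impacts. \emph{Review of Economic Studies}, 64, 487--535.
\item Lenstra, H. W. and Seroussi, G. (2002). On hats and other covers. \emph{IEEE International Symposium on Information Theory}.
\item Li, S. and Wager, S. (2022). Random graph asymptotics for treatment effect estimation under network interference. \emph{Annals of Statistics}, 50, 2334--2358.
\item Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory of Probability and Its Applications}, 26, 803--806.
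\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Rosenbaum, P. R. (2007). Interference between units in randomized experiments. \emph{Journal of the American Statistical Association}, 102, 191--200.
\item S\"avje, F., Aronow, P. M. and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics}, 49, 673--701.
\item Su, Y. and Li, X. (2024). Treatment effect quantiles in stratified randomized experiments and matched observational studies. \emph{Biometrika}, 111, 235--254.
\end{list}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}\bf\LARGE Supplementary Material\end{center}

Appendices \ref{app:clique} and \ref{app:band} prove the upper bounds. Appendix \ref{app:lower} proves the lower bound and the main theorem. Appendix \ref{app:needed} proves the results of Section \ref{sec:needed}. For a random vector $X$, we write $\|X\|=(\E|X|^2)^{1/2}$.

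\section{Proofs of Proposition \ref{prop:Lambda} and Theorem \ref{thm:clique}}\label{app:clique}

\begin{proof}[\bf Proof of Proposition \ref{prop:Lambda}]
Given a partition into cliques $C_k$, let $\mu$ put mass $|C_k|^2/\sum_l|C_l|^2$ on $C_k$. The objective in \eqref{eq:Lambda} then equals $(\sum_k|C_k|^2)^{1/2}$. The partition into singletons gives $\Lambda\ge\sqrt n$, and a partition containing a largest clique gives $\Lambda\ge\omega$.

For any $\mu$, the Cauchy--Schwarz inequality gives
\[
\Big\{\sum_i\Big(\sum_{C\ni i}\mu_C\Big)^{1/2}\Big\}^2
\le\Big(\sum_i\omega_i\Big)\sum_C\mu_C\sum_{i\in C}\frac1{\omega_i}
\le\sum_i\omega_i\le n\omega ,
\]
because $\omega_i\ge|C|$ for $i\in C$. Finally, if $i$ and $j$ lie in a common clique, then $s(j)\in N_i\cap N_j$. Hence $\sum_i\omega_i\le n\davg$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:clique}]
The products $\xi_T=\prod_{j\in T}\xi_j$, for $T\subseteq\{1,\ldots,m\}$, form an orthonormal basis for the functions of $Z$. For a vector-valued function $X$ of $Z$, write $\hat X(T)=\E(X\xi_T)$. Let $X_i=\xi_{s(i)}f_i$ and $S=\sum_iX_i$. We may assume that $\|S\|>0$.

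Since $f_i$ is a linear combination of the $\xi_T$ with $T\subseteq N_i\setminus\{s(i)\}$, we have $\hat X_i(T)=0$ unless $i$ belongs to
\[
C(T)=\{i:\ s(i)\in T\subseteq N_i\}.
\]
If $i,j\in C(T)$, then $s(j)\in T\subseteq N_i$. Thus $C(T)$ is a clique.

Draw a random set $T$ with probability $|\hat S(T)|^2/\|S\|^2$; these probabilities sum to one by Parseval's identity. Let $\pi_i$ be the probability that $i\in C(T)$. By independence, $\|X_i\|=\|f_i\|$. Parseval's identity and the Cauchy--Schwarz inequality give
\[
\E\langle X_i,S\rangle=\sum_{T:\,i\in C(T)}\langle\hat X_i(T),\hat S(T)\rangle\le\|f_i\|\,\|S\|\sqrt{\pi_i}.
\]
Summing over $i$ and dividing by $\|S\|$, we obtain
\[
\|S\|\le\sum_i\|f_i\|\sqrt{\pi_i}.
\]
The law of $C(T)$ is a feasible $\mu$ in \eqref{eq:Lambda}, so $\sum_i\sqrt{\pi_i}\le\Lambda$. This proves the first bound. Also, $\sum_i\pi_i$ is the expected size of $C(T)$, which is at most $\omega$. The second bound follows from another application of the Cauchy--Schwarz inequality.
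\end{proof}

\section{Proofs of Theorem \ref{thm:band} and Corollary \ref{cor:avg}}\label{app:band}

The proof of Theorem \ref{thm:band} uses a maximal inequality.

\begin{lemma}\label{lem:max}
Under the Bernoulli design, let $V_i\in\{1,\ldots,2^\ell-1\}$ be a function of $(Z_j:j\in N_i\setminus\{s(i)\})$ for each $i$. Then
\[
\Big\|\max_{0\le r<2^\ell}\Big|\sum_{i=1}^n\xi_{s(i)}\I\{V_i\le r\}\Big|\,\Big\|\le\ell\Lambda .
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:max}]
For each level $a=0,\ldots,\ell-1$, split $\{1,\ldots,2^\ell\}$ into consecutive blocks of length $2^a$. Let $f_{ia}$ be the vector of indicators that $V_i$ lies in each of these blocks, and let $S_a=\sum_i\xi_{s(i)}f_{ia}$. Since $|f_{ia}|=1$, Theorem \ref{thm:clique} gives $\|S_a\|\le\Lambda$.

By the binary expansion of $r$, the set $\{1,\ldots,r\}$ is a disjoint union of at most one block from each level. The sum in the lemma is therefore a sum of at most one coordinate from each $S_a$. Its absolute value is at most $\sum_a|S_a|$ for every $r$, and Minkowski's inequality completes the proof.
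\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:band}]
Let $\tilde Y_i(1)=\lfloor Y_i(1)\rfloor_{\mathcal T}$ and $\tilde Y_i(0)=\lceil Y_i(0)\rceil_{\mathcal T}$, and let $\tilde F_w(b)=n^{-1}\sum_i\I\{\tilde Y_i(w)\le b\}$. Then
\begin{align*}
\hat F_1(b)-\tilde F_1(b)&=\frac1n\sqrt{\frac{1-p}{p}}\sum_i\xi_{s(i)}\I\{\tilde Y_i(1)\le b\},\\
\hat F_0(b)-\tilde F_0(b)&=-\frac1n\sqrt{\frac{p}{1-p}}\sum_i\xi_{s(i)}\I\{\tilde Y_i(0)\le b\}.
\end{align*}
For each $w$, the variables $\tilde Y_i(w)$ take values in a fixed ordered set of size $M+1\le2^\ell-1$. By Assumption \ref{as:net}, $\tilde Y_i(w)$ depends only on the treatments in $N_i\setminus\{s(i)\}$. Define
\begin{equation}\label{eq:D}
D=\sup_b|\hat F_1(b)-\tilde F_1(b)|+\sup_b|\hat F_0(b)-\tilde F_0(b)| .
\end{equation}
Lemma \ref{lem:max}, applied to each term, gives
\[
\|D\|\le\frac{\ell\Lambda}{n}\Big(\sqrt{\frac{1-p}{p}}+\sqrt{\frac{p}{1-p}}\Big)=\frac{\ell\Lambda}{n\sqrt{p(1-p)}}\le\sqrt\alpha\,g .
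\]
Hence $\Pr(D>g)\le\alpha$ and $\E D\le g$.

The direction of the rounding gives $\tilde F_0\le F_0$ and $\tilde F_1\ge F_1$. In the other direction, suppose that rounding moves $Y_i(0)$ by at most $\delta$. Then $Y_i(0)\le b-\delta$ implies $\tilde Y_i(0)\le b$. Likewise, if rounding moves $Y_i(1)$ by at most $\delta$, then $\tilde Y_i(1)\le b+c$ implies $Y_i(1)\le b+c+\delta$. Therefore
\[
F_0(b-\delta)-F_1(b+c+\delta)-\varepsilon_\delta\le\tilde F_0(b)-\tilde F_1(b+c)\le F_0(b)-F_1(b+c).
\]
Taking suprema over $b$ shows that, for every assignment and all $c$ and $\delta$,
\begin{equation}\label{eq:sandwich}
\uth(c+2\delta)-\varepsilon_\delta-D-g\le L(c)\le\uth(c)+D-g .
\end{equation}
Part (i) is \eqref{eq:sandwich} on the event $\{D\le g\}$. Part (ii) follows from its left inequality and $\E D\le g$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:avg}]
Direct calculation gives
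\[
\hat\tau-\bar\tau=\frac1{n\sqrt{p(1-p)}}\sum_i\xi_{s(i)}\{(1-p)Y_i(1)+pY_i(0)\}.
\]
The terms in braces lie in $[-1,1]$ and depend only on the treatments in $N_i\setminus\{s(i)\}$. Apply Theorem \ref{thm:clique} and Proposition \ref{prop:Lambda}.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:main}}\label{app:lower}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
We construct two random populations, one without focal effects and one with them, whose observed data are hard to distinguish. There are finitely many populations with binary outcomes, so no measurability question arises.

First, we define the populations. Let $\mu$ attain the maximum in \eqref{eq:Lambda}, and let $\beta_i=(\sum_{C\ni i}\mu_C)^{1/2}\in[0,1]$, so that $\sum_i\beta_i=\Lambda$. Write $e_j(z)=2z_j-1$ and $s(C)=\{s(i):i\in C\}$. Let $\gamma_C$, one for each clique, and $U_1,\ldots,U_n$ be independent standard Gaussian variables, independent of $Z$. Define
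\[
H_i(z)=\frac1{\beta_i}\sum_{C\ni i}\sqrt{\mu_C}\,\gamma_C\prod_{j\in s(C)\setminus\{s(i)\}}e_j(z),
\]
with $H_i=0$ if $\beta_i=0$. For each $z$, $H_i(z)$ has mean zero and variance at most one. If $C\ni i$ is a clique, then $s(C)\subseteq N_i$. Hence $H_i$ depends on $z$ only through $N_i\setminus\{s(i)\}$. For $t\ge0$, the functions
\[
y_i^t(z)=\I\{U_i\le H_i(z)+t\beta_ie_{s(i)}(z)\}
\]
thus form a population on $G$, and all of its effects lie in $\{0,1\}$. Let $\Pr_t$ denote the joint law of this population, the assignment and any randomization used by $L$. At $t=0$ no outcome depends on its focal treatment, so $\Pr_0(L>0)\le\alpha$.

Second, we compare the observed data. Fix $Z=z$, and replace each $\gamma_C$ by
\[
\gamma_C+t\sqrt{\mu_C}\prod_{j\in s(C)}e_j(z).
\]
Since $e_j(z)^2=1$, this adds $t\beta_i^{-1}\sum_{C\ni i}\mu_C\,e_{s(i)}(z)=t\beta_ie_{s(i)}(z)$ to $H_i(z)$. It therefore turns $y_i^0(z)$ into $y_i^t(z)$ for every $i$. The shift of the vector $(\gamma_C)$ has Euclidean length $t$, so it changes the Gaussian law by at most $t/2$ in total variation. As this holds for every $z$, the laws of the observed data under $\Pr_0$ and $\Pr_t$ are within $t/2$, whatever the design. Let $a=(1-\alpha)/4$ and $t=2a\le1/2$. Then
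\begin{equation}\label{eq:accept}
\Pr_t(L\le0)\ge1-\alpha-a=3a .
\end{equation}

Third, we show that $\bar\tau$ is large under $\Pr_t$. Let $u=\sqrt{2/a}$. By Chebyshev's inequality, $\Pr_t\{|H_i(Z)|>u\}\le a/2$. By Markov's inequality, the event
\[
\mathcal A=\Big\{\sum_i\beta_i\,\I\{|H_i(Z)|\le u\}\ge\Lambda/2\Big\}
\]
has probability at least $1-a$. Given $Z$ and $(\gamma_C)$, the effects
\[
\tau_i=\I\{H_i(Z)-t\beta_i<U_i\le H_i(Z)+t\beta_i\}
\]
are independent Bernoulli variables. If $|H_i(Z)|\le u$, then $\tau_i$ has conditional mean at least $2t\beta_i\varphi(u+1)$, where $\varphi$ is the standard Gaussian density. On $\mathcal A$, the conditional mean of $\sum_i\tau_i$ is therefore at least $\kappa\Lambda$, with $\kappa=t\varphi(u+1)$. Its conditional variance is at most its conditional mean. By Chebyshev's inequality, on $\mathcal A$,
\[
\Pr_t\Big\{\sum_i\tau_i<\kappa\Lambda/2\ \Big|\ Z,(\gamma_C)\Big\}\le\frac4{\kappa\Lambda}\le\frac4{\kappa\sqrt n}\le a ,
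\]
provided that $n\ge n_\alpha=(4/(\kappa a))^2$. Hence $\bar\tau\ge\kappa\Lambda/(2n)$ with probability at least $1-2a$.

Together with \eqref{eq:accept}, this shows that $\bar\tau-L\ge\kappa\Lambda/(2n)$ with probability at least $a$ under $\Pr_t$. The expectation of $(\bar\tau-L)_+$, averaged over the random population, is at least $a\kappa\Lambda/(2n)$. Some fixed population attains at least this average.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For the upper bound in (i), apply Theorem \ref{thm:band}(ii) with $p=1/2$, $\mathcal T=\mathcal Y$, $\bar\Lambda=\Lambda$ and $\delta=0$. For the lower bound, choose two values of $\mathcal Y$ and label them $0$ and $1$ in increasing order. This relabeling changes neither $\theta(0)$ nor $\uth(0)$. Without focal effects $\theta(0)=0$, so every valid band has $\Pr\{L(0)>0\}\le\alpha$. Theorem \ref{thm:lower} applies to $L(0)$, and the population it provides has $\uth(0)=\bar\tau$.

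The upper bound in (ii) is Corollary \ref{cor:avg}. For the lower bound, suppose that an estimator $\tilde\tau$ has worst-case root mean squared error at most $v>0$ under some design. By Chebyshev's inequality, $L=\tilde\tau-2v$ meets the condition of Theorem \ref{thm:lower} with $\alpha=1/4$. Also, $\E(\bar\tau-L)_+\le3v$. Hence $3v\ge c_{1/4}\Lambda/n$.

For (iii), suppose first that $\omega/n\to0$. Then $q=\lceil n/\Lambda\rceil\to\infty$ by Proposition \ref{prop:Lambda}. Take $p=1/2$, $\bar\Lambda=\Lambda$ and $\mathcal T=\{0,1/q,\ldots,1\}$. Then $\varepsilon_{1/q}=0$ and $g=O(q^{-1}\log q)\to0$. For fixed $\delta>0$, we eventually have $2/q\le\delta$. Since $\uth$ is nonincreasing, Theorem \ref{thm:band}(ii) bounds the expectation in (iii) by $2g$.

Conversely, the population provided by Theorem \ref{thm:lower} for $L_n(0)$ has $\uth(1/2)=\bar\tau$. With $\delta=1/2$, the expectation in (iii) is thus at least $c_\alpha\Lambda/n\ge c_\alpha\omega/n$ for all large $n$. Its convergence to zero forces $\omega/n\to0$.
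\end{proof}

\section{Proofs of Theorem \ref{thm:ts} and Proposition \ref{prop:tail}}\label{app:needed}

\begin{proof}[\bf Proof of Theorem \ref{thm:ts}]
For the upper bound, the band $L\equiv0$ shows that $\mathcal R\le1$. Next take $p=1/2$ and $\mathcal T=\mathcal Y$. For each $w$ and $b$, the variables $\xi_i\I\{Y_i(w)\le b\}$ are martingale differences bounded by one. Azuma's inequality and a union bound give $\Pr(D>2x)\le4M\exp(-nx^2/2)$ for $D$ in \eqref{eq:D}. Hence $\E D$ is at most an absolute multiple of $\sqrt{\log M/n}$. Inequality \eqref{eq:sandwich} holds for any constant $g$. Taking $g=2\{2\log(4M/\alpha)/n\}^{1/2}$ gives a valid band with the stated shortfall.

For the lower bound we consider only $c=0$, so we may relabel $\mathcal Y$ as $\{0,\ldots,M-1\}$. Let $J=\min\{\lfloor\log_2M\rfloor,n\}$ and $r=\lfloor n/J\rfloor\ge n/(2J)$. Split the first $Jr$ units into $J$ consecutive blocks of size $r$. Any remaining units have outcome $0$ under every assignment.

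For a vector $\sigma$ of signs, let $\Sigma_j$ be the sum of the $\sigma_i$ in block $j$, and let $x_j=\I\{\Sigma_j\le0\}$. Define
\[
v_j(\sigma)=\sum_{l<j}x_l2^{J-l}+2^{J-j},\qquad b(\sigma)=\sum_{l\le J}x_l2^{J-l}.
\]
Then $v_j(\sigma)\in\{1,\ldots,2^J-1\}$ depends only on the blocks before $j$. Moreover, $v_j(\sigma)>b(\sigma)\ge0$ if $\Sigma_j>0$, and $v_j(\sigma)\le b(\sigma)$ otherwise.

Write $e(z)=(2z_i-1)_{i\le n}$, and let $\circ$ denote the coordinatewise product. Let $\eta$ and $\sigma$ be uniformly random sign vectors, independent of $Z$. For $i$ in block $j$, define two random populations on $G_{\mathrm{ts}}$ by
\[
y_i(z)=v_j(\eta\circ e(z))\,\I\{\eta_i=1\},\qquad
y_i'(z)=v_j(\sigma)\,\I\{\sigma_ie_i(z)=1\}.
\]
The first has no direct effects, because $y_i$ depends only on the treatments in earlier blocks. Given $Z$, the vector $\eta\circ e(Z)$ is uniform, and substituting it for $\sigma$ turns $y'(Z)$ into $y(Z)$. The observed data therefore have the same law under both populations. Any valid band thus satisfies $\Pr\{L(0)\le0\}\ge1-\alpha$ under the second as well.

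For the second population,
\[
\uth(0)\ge F_0(b(\sigma))-F_1(b(\sigma))=\frac1n\sum_{j=1}^J\I\{v_j(\sigma)>b(\sigma)\}\,\Sigma_j=\frac1n\sum_{j=1}^J(\Sigma_j)_+=:V .
\]
H\"older's inequality gives $\E|\Sigma_j|\ge(\E\Sigma_j^2)^{3/2}/(\E\Sigma_j^4)^{1/2}\ge\sqrt{r/3}$. By symmetry, $\E V\ge J\sqrt{r/3}/(2n)\ge\sqrt{J/n}/5$. By independence across blocks, $\mathrm{Var}(V)\le1/n$. Consequently,
\[
\E\{\uth(0)-L(0)\}_+\ge\E[V\,\I\{L(0)\le0\}]\ge(1-\alpha)\E V-\E|V-\E V|\ge\frac{1-\alpha}5\sqrt{\frac Jn}-\frac1{\sqrt n}.
\]
The last expression is therefore a lower bound on $\mathcal R$. Theorem \ref{thm:main}(i) also gives $\mathcal R\ge c_\alpha/\sqrt n$. Combining the two yields $(1+c_\alpha^{-1})\mathcal R\ge(1-\alpha)\sqrt{J/n}/5$, which is the claimed bound. The statement for $[0,1]$ follows because this interval contains $2^n$ distinct values.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:tail}]
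Index the units by the nonzero vectors of $\mathbb F_2^r$. For each unit $j$, independently draw $u_j$ uniformly from $\{u\in\mathbb F_2^r:\langle j,u\rangle=1\}$. Let $N_i=\{j:\langle i,u_j\rangle=1\}$, which contains $i$.

We first bound the clique number. Let $C$ be a set of $k=r^2$ units whose span has dimension $\rho$. It is a clique exactly when $\langle i,u_j\rangle=1$ for all $i,j\in C$. This is possible only if every member of $C$ is a sum of an odd number of vectors from a fixed basis contained in $C$. There are at most $2^{r\rho}$ choices of basis, and each has $2^{\rho-1}$ odd sums. So there are at most $2^{r\rho}2^{(\rho-1)k}/k!$ candidate sets of dimension $\rho$.

For a candidate $C$ and $j\in C$, the vector $u_j$ satisfies the required equations with probability $2^{-(\rho-1)}$. Thus $C$ is a clique with probability $2^{-(\rho-1)k}$. Summing over $\rho\le r$, the expected number of cliques of size $k$ is at most
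\[
\frac{r\,2^{r^2}}{k!}\le r\Big(\frac{2e}{r^2}\Big)^{r^2}<1\qquad(r\ge3).
\]
Fix a choice of the $u_j$ with no such clique, so that $\omega<r^2$.

Let $y_i(z)=\sum_{j\in N_i\setminus\{i\}}z_j\bmod2$. This population has no direct effects. The linear map $z\mapsto\sum_jz_ju_j$ takes values in $\mathbb F_2^r$, so it vanishes at $Z$ with probability at least $2^{-r}=1/(n+1)$. On that event,
\[
Y_i+Z_i\equiv\sum_{j\in N_i}Z_j\equiv\Big\langle i,\sum_jZ_ju_j\Big\rangle\equiv0\pmod2
\]
for every $i$, which means that $Y_i=Z_i$.
\end{proof}

\end{document}
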